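# The sharp Trudinger–Moser inequality on noncompact manifolds by averaging along geodesics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Y. Yang's Trudinger–Moser theorem for complete noncompact manifolds with Ricci curvature bounded below and positive injectivity radius. Earlier proofs of the full range of exponents rely on the Anderson–Cheeger theorem on harmonic coordinates and on a sharp Euclidean inequality. Ours uses neither, and needs no covering or symmetrization. It consists of one Jacobi field computation, Liouville's theorem, and the inequalities of Hölder and Chebyshev. One further page gives the critical exponent.

## 1. Introduction

Let $(M,g)$ be a complete noncompact Riemannian manifold without boundary, of dimension $n\ge2$, such that
$$\operatorname{Ric}\ge Kg,\qquad \operatorname{inj}(M)\ge i_0>0. \tag{H}$$
We write $|E|$ for the volume of $E\subset M$, $\|\cdot\|_q$ for the norm of $L^q(M)$, and $\omega$ for the area of the unit sphere in $\mathbb R^n$. Put
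$$p=\frac n{n-1},\qquad \alpha_n=n\,\omega^{1/(n-1)},\qquad \Phi(t)=\sum_{j\ge n-1}\frac{t^j}{j!},\qquad \|u\|_{1,\tau}=\|\nabla u\|_n+\tau\|u\|_n .$$

**Theorem 1.** *Assume* (H).

(i) *For every $0\le\alpha<\alpha_n$ and every $\tau>0$,*
$$\int_M\Phi(\alpha|u|^p)\,dv\le C(n,K,i_0,\alpha,\tau)$$
*for all $u\in W^{1,n}(M)$ with $\|\nabla u\|_n\le1$ and $\tau\|u\|_n\le1$, and in particular whenever $\|u\|_{1,\tau}\le1$. Consequently $W^{1,n}(M)$ embeds continuously in $L^q(M)$ for $n\le q<\infty$.*

(ii) *For every $\alpha>\alpha_n$ and $\tau>0$, this integral is unbounded on $\{\|u\|_{1,\tau}\le1\}$.*

(iii) *For every $\alpha>0$ and $u\in W^{1,n}(M)$, this integral is finite.*

This contains the main theorem of Yang [16, Theorem 2.3], where (i) is proved under the constraint $\|u\|_{1,\tau}\le 1$ for one sufficiently large $\tau=\tau(n,\alpha,K,i_0)$. Our method also reaches the endpoint.

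**Theorem 2.** *Assume* (H) *and let $\tau>0$. If $u\in W^{1,n}(M)$ and $\|\nabla u\|_n^n+\tau^n\|u\|_n^n\le1$, then*
$$\int_M\Phi(\alpha_n|u|^p)\,dv\le C(n,K,i_0,\tau).$$

### Previous results and proofs

The sharp exponent $\alpha_n$ on Euclidean domains is due to Moser [13]. Under (H), the known results are as follows.

- Yang [16] transplants Moser's inequality to uniform, almost Euclidean harmonic charts. He then sums the local estimates using cut-off functions and Gromov's covering lemma. The charts come from the theorem of Anderson and Cheeger [2], a substantial result that rests on elliptic regularity theory.
- Kristály [9] avoids harmonic charts and needs only a lower bound on the volume of unit balls in place of the injectivity radius. He uses a local isoperimetric inequality, symmetrization, Moser's inequality and a covering. This gives some $\alpha>0$, but not every $\alpha<\alpha_n$.
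- Li and Lu [10] stated the inequality at $\alpha=\alpha_n$. Their 2026 note [11] revises the argument and states the result for sufficiently large $\tau$. It uses harmonic charts, Euclidean Trudinger–Moser estimates and a covering.
- Morpurgo and Qin [12] prove the endpoint inequality for every $\tau>0$, which is the strongest known result. They use a blow-up analysis in harmonic charts, an expansion of the isoperimetric profile, the Pólya–Szegő inequality and Adams' one-dimensional lemma.

In related settings, Hang [7] gave a new proof of the subcritical inequality on compact manifolds, again from Moser's theorem. Q. Yang, Su and Kong [17] treated Hadamard manifolds by estimating the polar volume density, which there is controlled by the upper bound on sectional curvature.

### What is new

The contribution is the proof; the inequalities themselves are known by the work above. We estimate a single global operator, the average of $|\nabla u|$ along geodesic segments issuing from a point. The initial parts of the segments contribute little in $L^n$, by Liouville's theorem. The remaining parts contribute a bounded amount, with the sharp constant, by Hölder's inequality.

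The only curvature information this requires is a lower bound for the polar volume density, which we prove directly. So the three ingredients of Yang's proof (the Anderson–Cheeger theorem, Moser's theorem and the covering argument) all disappear, and only the textbook facts listed below are assumed. Theorem 1 is proved in Sections 2–4. Section 5 is needed only for Theorem 2.

The individual devices are classical.

- The two-sided Laplacian bound in Lemma 3 also appears in [2].
- The Jacobi tensor formula, combined with convexity, is the device behind the Berger–Kazdan inequality [3, Appendices D and E]. Related estimates under Ricci and conjugate radius bounds are due to Brocks and to Dai and Wei; see [6].
- Splitting a potential at a variable radius goes back to Hedberg [8], and is close to the pseudo-Poincaré method [15].
- The test functions for (ii) are Moser's.
- Section 5 adapts O'Neil's splitting [14] and the level set argument of Garsia and Adams [1].

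### Normalization and standard facts

Replacing $g$ by $\lambda^2g$ preserves $\|\nabla u\|_n$, multiplies $\|u\|_n$ by $\lambda$, and multiplies volumes by $\lambda^n$. Since $\tau$ is arbitrary, we may choose $\lambda=\lambda(n,K,i_0)$ and assume from now on that
$$\operatorname{Ric}\ge-(n-1)g,\qquad \operatorname{inj}(M)\ge4 .$$
Constants $C,C_0,C_1,C_2$ written without arguments depend only on $n$, and $C$ may change from line to line.

Let $S_x$ be the unit sphere in $T_xM$, let $d_x=d(x,\cdot)$, and let $\Delta=\operatorname{div}\nabla$. We use the following facts; see [5] for the first three and [4] for the last.

**(F1) Polar coordinates.** Within the injectivity radius, $dv=J(r,\theta)\,dr\,d\theta$ at the point $\exp_x(r\theta)$, and $\partial_r\log J=\Delta d_x$. In a parallel orthonormal frame normal to the geodesic $t\mapsto\exp_x(t\theta)$, the Jacobi equation reads $Y''+\mathcal RY=0$ with $\mathcal R(t)$ symmetric. We have $J(r,\theta)=\det A(r)$, where $A$ is the $(n-1)\times(n-1)$ matrix solution with $A(0)=0$, $A'(0)=I$.

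**(F2) Laplacian comparison.** $\Delta d_x\le(n-1)\coth d_x$ where $0<d_x<4$.

**(F3) Liouville's theorem.** The geodesic flow preserves the measure $d\theta\,dv$ on the unit tangent bundle. Hence, for Borel $f\ge0$ and every $t$,
$$\int_M\int_{S_x}f(\exp_xt\theta)\,d\theta\,dv(x)=\omega\int_Mf\,dv .$$

**(F4) Density.** Since $M$ is complete, $C_c^\infty(M)$ is dense in $W^{1,n}(M)$.

## 2. The volume density

**Lemma 3.** *For all $x\in M$, $\theta\in S_x$ and $0<r\le1$,*
$$J(r,\theta)\ge(re^{-2r})^{n-1}.$$

*Proof.* Let $\gamma(t)=\exp_x(t\theta)$, and let $d_-$ and $d_+$ be the distances from $\gamma(-1)$ and $\gamma(2)$. Both are smooth near $\gamma([0,1])$. By the triangle inequality, $d_-+d_+$ attains its minimum value $3$ along this segment, so $\Delta d_-+\Delta d_+\ge0$ there. By (F2), each summand is at most $(n-1)\coth1\le2(n-1)$. Thus
$$|\Delta d_-|\le2(n-1)\quad\text{on }\gamma([0,1]). \tag{1}$$

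Let $A$ be as in (F1), and let $B$ be the matrix solution of the Jacobi equation with $B(-1)=0$ and $B(0)=I$. It exists and is invertible on $[0,1]$, because no point of $\gamma([0,1])$ is conjugate to $\gamma(-1)$ along $\gamma$. Its determinant is a constant multiple of the polar density centred at $\gamma(-1)$. So by (F1) and (1), the function $h=\log\det B$ satisfies
$$h(0)=0,\qquad |h'|\le2(n-1)\quad\text{on }[0,1].$$

For any two matrix solutions $X,Y$, the Wronskian $X^TY'-(X')^TY$ is constant. Evaluating at $t=-1$ gives $B^TB'=(B')^TB$, and evaluating at $t=0$ gives $B^TA'-(B')^TA=I$. Therefore
$$B^TB\,(B^{-1}A)'=B^TA'-B^TB'B^{-1}A=I,$$
that is,
$$A(r)=B(r)\int_0^r(B^TB)^{-1}\,dt .$$
Since $\log\det$ is concave on positive definite matrices, Jensen's inequality gives
$$\log\frac{J(r,\theta)}{r^{n-1}}\ge h(r)-\frac2r\int_0^rh(t)\,dt=\frac1r\int_0^r\Big[\big(h(r)-h(t)\big)+\big(h(0)-h(t)\big)\Big]dt\ge-2(n-1)r .\qquad\square$$

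## 3. Averaging along geodesics

For Borel $f\ge0$ and $0\le r\le R\le1$, define
$$T_r^Rf(x)=\frac1\omega\int_{S_x}\int_r^Rf(\exp_xt\theta)\,dt\,d\theta,\qquad T=T_0^1 .$$

**Lemma 4.** *Let $0\le f\in L^n(M)$ and $0<r\le R\le1$. Then*
$$\|T_0^rf\|_n\le r\|f\|_n,\qquad\text{and hence}\qquad\big|\{T_0^rf>\|f\|_n\}\big|\le r^n. \tag{2}$$
*Moreover, at every point of $M$,*
$$T_r^Rf\le\omega^{-1/n}\Big(\log\frac Rr+7\Big)^{1/p}\|f\|_n . \tag{3}$$

*Proof.* Hölder's inequality gives $(T_0^rf)^n\le r^{n-1}T_0^r(f^n)$. By (F3), the right side has integral $r^n\|f\|_n^n$. This and Chebyshev's inequality prove (2).

For (3), write $f=(fJ^{1/n})\,J^{-1/n}$ and apply Hölder's inequality, (F1) and Lemma 3:
$$T_r^Rf(x)\le\frac{\|f\|_n}\omega\Big(\int_{S_x}\int_r^RJ^{-1/(n-1)}\,dt\,d\theta\Big)^{1/p}\le\omega^{-1/n}\|f\|_n\Big(\int_r^R\frac{e^{2t}}t\,dt\Big)^{1/p}.$$
Finally, $e^{2t}\le1+7t$ on $[0,1]$. $\square$

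For $u\in C_c^\infty(M)$, $\theta\in S_x$ and $0\le t\le1$,
$$|u(x)|\le\int_0^1|\nabla u|(\exp_xs\theta)\,ds+|u(\exp_xt\theta)| .$$
Averaging over $\theta\in S_x$ and $t\in[\frac12,1]$ gives $|u|\le T|\nabla u|+2T_{1/2}^1|u|$. By (3),
$$|u|\le T|\nabla u|+C\|u\|_n . \tag{4}$$
Since $T$ is bounded on $L^n$ by (2), fact (F4) shows that (4) holds almost everywhere for every $u\in W^{1,n}(M)$.

**Proposition 5.** *For all $u\in W^{1,n}(M)$ and $t\ge0$,*
$$\Big|\Big\{|u|>t\|\nabla u\|_n+C_0\big(\|\nabla u\|_n+\|u\|_n\big)\Big\}\Big|\le e^{-\alpha_nt^p}.$$

*Proof.* Define $r\in(0,1]$ by $r^n=e^{-\alpha_nt^p}$, so that $\omega^{-1/n}(\log\frac1r)^{1/p}=t$. By (3), $T_r^1|\nabla u|\le(t+C)\|\nabla u\|_n$ everywhere. By (2), $T_0^r|\nabla u|\le\|\nabla u\|_n$ outside a set of volume at most $r^n$. Add these two bounds and use (4). $\square$

## 4. Proof of Theorem 1

Suppose that $u\in L^n(M)$ satisfies, for some $L>0$ and $\beta>\alpha\ge0$,
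$$|\{|u|>L+t\}|\le e^{-\beta t^p}\qquad\text{for all }t\ge0. \tag{5}$$
The function $\Phi(\alpha t^p)/t^n$ is nondecreasing, because $p(n-1)=n$. Splitting $M$ into the set $\{|u|\le L\}$ and the layers $\{L+j<|u|\le L+j+1\}$, we get
$$\int_M\Phi(\alpha|u|^p)\,dv\le\frac{\Phi(\alpha L^p)}{L^n}\|u\|_n^n+\sum_{j=0}^\infty e^{\alpha(L+j+1)^p-\beta j^p}. \tag{6}$$
The series converges since $\beta>\alpha$.

**(i)** By Proposition 5, (5) holds with $\beta=\alpha_n$ and $L=C_0(1+1/\tau)$. Then (6) is the required uniform bound. The embedding follows by homogeneity, since $t^q\le C(n,q)\,\Phi(\frac12\alpha_n t^p)$ for all $t\ge0$ when $q\ge n$.

**(iii)** Choose $\varepsilon>0$ such that $\beta:=\alpha_n\varepsilon^{-p}>\alpha$. By (F4), we can write $u=u_0+u_1$ with $u_0\in C_c^\infty(M)$ and $\|\nabla u_1\|_n\le\varepsilon$. Proposition 5, applied to $u_1$, gives (5) for $u$ with $L=\|u_0\|_\infty+C_0(\varepsilon+\|u_1\|_n)$. Now apply (6).

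**(ii)** Fix $x\in M$ and, for $\ell>0$, let $u_\ell=\min\{\ell,\log_+(1/d_x)\}$. This function is Lipschitz with compact support. At the fixed centre $x$, smoothness of $g$ gives $J(r,\theta)=r^{n-1}(1+O(r))$. So as $\ell\to\infty$,
$$\|\nabla u_\ell\|_n^n=\omega\ell+O(1),\qquad\|u_\ell\|_n=O(1),\qquad\|u_\ell\|_{1,\tau}=(1+o(1))(\omega\ell)^{1/n}.$$
Let $v_\ell=u_\ell/\|u_\ell\|_{1,\tau}$. The ball $B(x,e^{-\ell})$ has volume at least $e^{-n\ell}/C$, and on it $\alpha v_\ell^p=(\alpha/\alpha_n+o(1))\,n\ell$. Since $\Phi(t)\sim e^t$ as $t\to\infty$,
$$\int_M\Phi(\alpha v_\ell^p)\,dv\ge\exp\big((\alpha/\alpha_n-1+o(1))\,n\ell\big)\longrightarrow\infty .\qquad\square$$

## 5. The endpoint

Put $\sigma=\alpha_n^{1/p}=n^{1/p}\omega^{1/n}$.

**Proposition 6.** *If $f\ge0$ and $\|f\|_n=1$, then for every measurable $\Omega\subset M$,*
$$\int_\Omega e^{(\sigma Tf)^p}\,dv\le C(1+|\Omega|).$$

*Proof.* For $t\ge0$ let
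$$w(t)=\inf\{y\ge0:\ |\{\sigma Tf>y\}|\le e^{-t}\}.$$
This is the decreasing rearrangement of $\sigma Tf$, evaluated at $e^{-t}$. The set $\{\sigma Tf>w(0)\}$ has volume at most $1$, so by equimeasurability
$$\int_\Omega e^{(\sigma Tf)^p}\,dv\le e^{w(0)^p}|\Omega|+\int_0^\infty e^{w(t)^p-t}\,dt. \tag{7}$$

*Step 1: splitting $f$.* Let $0\le s\le t$, $R=e^{-s/n}$ and $r=e^{-t/n}$. The volume measure has no atoms. It is also infinite, by Lemma 3, since $M$ contains infinitely many disjoint unit balls. So there are a Borel set $F=F_s$ with $|F|=R^n$ and a number $c\ge0$ such that $f\ge c$ on $F$ and $f\le c$ off $F$. Put
$$f_0=f\mathbf 1_{M\setminus F},\qquad f_1=f\mathbf 1_F,\qquad a_s=\|f_0\|_n,\qquad b_s=\|f_1\|_n .$$
Then $a_s^n+b_s^n=1$ and $cR\le b_s$. We estimate the five pieces of $Tf$:

- $T_0^Rf_0\le cR\le b_s$.
- $\sigma T_R^1f_0\le(s+7n)^{1/p}a_s$, by (3).
- $T_0^rf_1\le b_s$ outside a set of volume at most $e^{-t}$, by (2).
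- $\sigma T_r^Rf_1\le(t-s+7n)^{1/p}b_s$, by (3).
- $T_R^1f_1\le CR^{1-n}\|f_1\|_1\le CR^{1-n}|F|^{1/p}b_s=Cb_s$, by Lemma 3 and Hölder's inequality.

Adding these, we find $C_1\ge1$ such that
$$w(t)\le(s+7n)^{1/p}a_s+\big(C_1(1+t-s)\big)^{1/p}b_s .$$
For $X,Y\ge0$ and $\mu>0$, Hölder's inequality gives
$$(X^{1/p}a_s+Y^{1/p}b_s)^p\le(X+Y/\mu)\,(a_s^n+\mu^{n-1}b_s^n)^{1/(n-1)}.$$
Now use $a_s^n=1-b_s^n$ and the inequality $(1+z)^{1/(n-1)}\le1+\frac z{n-1}$, valid for $z\ge-1$. We obtain
$$w(t)^p\le\Big(s+7n+\frac{C_1(1+t-s)}\mu\Big)\Big(1+\frac{\mu^{n-1}-1}{n-1}\,b_s^n\Big). \tag{8}$$

*Step 2: two choices of $\mu$.* Define the deficit
$$D(t)=t-w(t)^p+7n+2C_1+1 .$$
Taking $t=s$ and $\mu=\frac12$ in (8) gives $w(s)^p\le(s+7n+2C_1)(1-\frac{b_s^n}{2n})$. Hence
$$D(s)\ge1+\frac{s\,b_s^n}{2n}. \tag{9}$$
In particular $w(0)\le C$. Next take $\mu=2C_1$ in (8). For $0<s\le t$, using $b_s\le1$ and then (9),
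$$t-D(t)\le w(t)^p\le\frac{s+t}2+C(1+t\,b_s^n)\le\frac{s+t}2+C\,\frac ts\,D(s).$$
Therefore
$$t-s\le C_2\,\frac ts\,\max\{D(s),D(t)\}\qquad(0<s\le t). \tag{10}$$

*Step 3: the sublevel sets of $D$.* Let $\lambda>0$, and suppose that $2C_2\lambda\le s\le t$ and $D(s),D(t)\le\lambda$. Then (10) gives $t-s\le t/2$, so $t/s\le2$. Applying (10) again gives $t-s\le2C_2\lambda$.

Thus the part of $\{D\le\lambda\}$ beyond $2C_2\lambda$ has diameter at most $2C_2\lambda$. The whole set therefore has Lebesgue measure at most $4C_2\lambda$, and
$$\int_0^\infty e^{-D(t)}\,dt=\int_0^\infty e^{-\lambda}\operatorname{meas}\{D\le\lambda\}\,d\lambda\le4C_2 .$$
Together with (7), this proves the proposition. $\square$

*Proof of Theorem 2.* Write $|\nabla u|=\|\nabla u\|_n\,f$ with $f\ge0$ and $\|f\|_n=1$. By (4),
$$\sigma|u|\le(\sigma Tf)\cdot\|\nabla u\|_n+\frac C\tau\cdot\tau\|u\|_n\quad\text{a.e.}$$
Hölder's inequality for sums of two terms, together with the constraint on $u$, gives
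$$\alpha_n|u|^p\le(\sigma Tf)^p+(C/\tau)^p .$$
The set $\Omega=\{|u|>1\}$ has volume at most $\tau^{-n}$, so Proposition 6 bounds the integral over $\Omega$. Off $\Omega$ we have $\Phi(\alpha_n|u|^p)\le\Phi(\alpha_n)|u|^n$, and the integral of this is at most $\Phi(\alpha_n)\tau^{-n}$. $\square$

## References

1. D. R. Adams, *A sharp inequality of J. Moser for higher order derivatives*, Ann. of Math. 128 (1988), 385–398.
2. M. T. Anderson and J. Cheeger, *$C^\alpha$-compactness for manifolds with Ricci curvature and injectivity radius bounded below*, J. Differential Geom. 35 (1992), 265–281.
3. A. L. Besse, *Manifolds all of whose Geodesics are Closed*, Springer, 1978. Appendix D by M. Berger; Appendix E by J. L. Kazdan.
4. T. Aubin, *Nonlinear Analysis on Manifolds. Monge–Ampère Equations*, Springer, 1982.
5. I. Chavel, *Riemannian Geometry: A Modern Introduction*, 2nd ed., Cambridge University Press, 2006.
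6. X. Dai and G. Wei, *A comparison-estimate of Toponogov type for Ricci curvature*, Math. Ann. 303 (1995), 297–306.
7. F. Hang, *Aubin type almost sharp Moser–Trudinger inequality revisited*, arXiv:2108.10484.
8. L. I. Hedberg, *On certain convolution inequalities*, Proc. Amer. Math. Soc. 36 (1972), 505–510.
9. A. Kristály, *New geometric aspects of Moser–Trudinger inequalities on Riemannian manifolds: the non-compact case*, J. Funct. Anal. 276 (2019); arXiv:1502.01439.
10. J. Li and G. Lu, *Critical and subcritical Trudinger–Moser inequalities on complete noncompact Riemannian manifolds*, Adv. Math. 389 (2021), 107915.
11. J. Li and G. Lu, *Optimal Trudinger–Moser inequalities on complete noncompact Riemannian manifolds: Revisit of the argument from the local inequalities to global ones*, arXiv:2601.10996.
12. C. Morpurgo and L. Qin, *Sharp Sobolev and Moser–Trudinger inequalities on noncompact Riemannian manifolds with Ricci curvature bounded below*, arXiv:2602.09677.
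13. J. Moser, *A sharp form of an inequality by N. Trudinger*, Indiana Univ. Math. J. 20 (1971), 1077–1092.
14. R. O'Neil, *Convolution operators and $L(p,q)$ spaces*, Duke Math. J. 30 (1963), 129–142.
15. L. Saloff-Coste, *Pseudo-Poincaré inequalities and applications to Sobolev inequalities*, in: Around the Research of Vladimir Maz'ya I, Springer, 2010.
16. Y. Yang, *Trudinger–Moser inequalities on complete noncompact Riemannian manifolds*, J. Funct. Anal. 263 (2012), 1894–1938; arXiv:1112.0724.
17. Q. Yang, D. Su and Y. Kong, *Sharp Moser–Trudinger inequalities on Riemannian manifolds with negative curvature*, Ann. Mat. Pura Appl. 195 (2016); arXiv:1503.00274.
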